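\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Energy}{\operatorname{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Product set estimates via harmonic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that two subsets of a unimodular locally compact group with large multiplicative energy, or with small product set, are controlled by an approximate group, with polynomial bounds. The approximate group is built directly from the energy hypothesis, without counting paths and without the Pl\"unnecke--Ruzsa calculus. We also give a short proof of Tao's inverse theorem for Heisenberg groups.
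\end{abstract}

\maketitle

\section{Introduction}

A pair of sets $A,B$ in a group can display multiplicative structure in several ways. The product set $AB$ may be small. More weakly, the equation $ab=a'b'$ may have many solutions, in which case the pair is said to have large \emph{multiplicative energy}. In abelian groups these conditions are analysed by the Pl\"unnecke--Ruzsa inequalities and the Balog--Szemer\'edi--Gowers theorem \cite{bs}, \cite{gowers}. Tao \cite{tao} showed that in an arbitrary group, discrete or continuous, both are explained by \emph{approximate groups}. Up to polynomial losses, the energy is large exactly when $A$ and $B$ have large intersections with translates of a common approximate group of comparable size \cite[Theorem 5.4]{tao}, and $AB$ is small exactly when they are covered by few such translates \cite[Theorem 4.6]{tao}.

The proofs known to us have three stages. First, dependent random choice and a count of paths in a graph convert large energy into a small product set; see \cite{gowers}, \cite{ssv}, \cite[\S 5]{tao}, and \cite{schoen}, \cite{rs} for efficient abelian versions. Second, the small product set is converted into a set of small tripling. This is done either by a second count of representations \cite[Proposition 4.5]{tao} or, for finite sets, by the lemma of Petridis \cite{petridis}, with Ruzsa's triangle inequality used to pass between the various products. Third, Ruzsa's covering lemma produces the approximate group. Streamlined accounts of the last two stages are in \cite[\S 2.5]{tointon} and \cite[\S 2]{tt}.

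In this paper we replace the first two stages by a single one. A random choice gives a large set $X \subseteq A$ and a probability density $p$ whose \emph{harmonic mean} on $X^{-1}x$ is large for every $x \in X$. If $S$ is the set of $s$ for which $sX$ overlaps $X$ substantially, then the Cauchy--Schwarz inequality gives the pointwise bound
\[ 1_{SX} \leq L\, 1_X * p \]
with $L$ polynomially bounded. Since left translation commutes with right convolution, this bound controls all powers of $S$, and $S^2$ is the desired approximate group. No intermediate set with small product set is constructed, no paths are counted, and neither the triangle inequality nor any Pl\"unnecke-type inequality is invoked.

The results are arranged as follows. The main argument consists of Proposition \ref{main-prop} and Lemma \ref{select}, which together give the explicit Theorem \ref{main}. The classifications of pairs with large energy (Theorem \ref{energy}) and of pairs with small product set (Theorem \ref{doubling}) follow in a few lines each, in the full generality of \cite{tao}. For completeness we then recall the standard classification of sets of small tripling (Theorem \ref{tripling}), and use it to reprove the inverse theorem for Heisenberg groups (Theorem \ref{heisenberg}); these two results play no part in the main argument. We do not revisit the transference to metric entropy in \cite[\S 6]{tao}.

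Several ingredients are borrowed. Dependent random choice was brought to this subject by Gowers \cite{gowers}, and we apply it to intersections of translates, as in \cite{schoen}, \cite{rs}. Weighting a pair by the reciprocal of its number of common neighbours is a device from extremal graph theory, due to Alon, Krivelevich and Sudakov \cite{aks}; see also \cite{fs}. The choice of $S$, and the interchange of left and right which shows that $S$ is large, come from \cite[Lemma 4.3, Proposition 4.5]{tao}. Our inequality \eqref{growth} has the same shape as that of Petridis \cite{petridis}, though a different proof. What appears to be new is the use of the harmonic mean condition to go straight from the random choice to the pointwise bound above.

\section{Setup and notation}

Throughout, $G$ is a unimodular locally compact group with Haar measure $\mu$, so that $\mu$ is invariant under both translations and under inversion. We write $dx$ for $d\mu(x)$. The terminology is that of \cite{tao}.

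\begin{definition}
A \emph{multiplicative set} is a non-empty open precompact subset of $G$. An \emph{$M$-approximate group} is a multiplicative set $H=H^{-1}$ such that $H^2 \subseteq FH$ for some symmetric $F \subseteq H^2$ with $|F| \leq M$.
\end{definition}

\begin{example}
Any abstract group is allowed, with the discrete topology and counting measure. Multiplicative sets are then finite non-empty sets and integrals are finite sums. A reader who keeps only this case in mind will miss none of the ideas.
\end{example}

Convolution is given by $f*g(x) := \int_G f(y)g(y^{-1}x)\,dy$, and $\int f*g = \int f \int g$. The convolution of two square-integrable functions is continuous. All our multiple integrals have non-negative Borel integrands supported in compact sets, so Tonelli's theorem for Radon products applies to them.

For multiplicative sets $A,B$ we write
\[ m := \mu(A)^{1/2}\mu(B)^{1/2}, \qquad \Energy(A,B) := \int_G (1_A*1_B(z))^2\,dz . \]
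The second quantity is the \emph{multiplicative energy}. Note that
\begin{equation}\label{basic}
1_A*1_B(z) = \mu(A \cap zB^{-1}), \qquad \int_G 1_A*1_B = m^2 .
\end{equation}
All our statements are unchanged when $\mu$ is multiplied by a constant, and we use this freedom to normalise.

Given a parameter $K \geq 1$, we write $U \lessapprox V$ if $U \leq CK^C V$ for a constant $C$, and $U \approx V$ if $U \lessapprox V \lessapprox U$. A \emph{polynomial approximate group} is an $M$-approximate group with $M \lessapprox 1$. When statements in this notation are called equivalent, the constants in each depend only on the constants in any other, and in particular not on $G$.

\section{Cohesive sets, and approximate groups}

We begin with the covering lemma of Ruzsa \cite{ruzsa}.

\begin{lemma}[Covering lemma]\label{cover}
Let $T$ be a multiplicative set and $Y$ a precompact Borel set of positive measure, with $\mu(TY) \leq M\mu(Y)$. Then $T \subseteq FYY^{-1}$ for some $F \subseteq T$ with $|F| \leq M$.
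\end{lemma}

\begin{proof}
At most $M$ of the sets $tY$, $t \in T$, can be pairwise disjoint. Let $F$ index a maximal disjoint family. For each $t \in T$, the set $tY$ meets $FY$.
\end{proof}

The following notion takes the place of a small product set.

\begin{definition}[Cohesive sets]
Let $R \geq 1$. A precompact Borel set $X$ of positive measure is \emph{$R$-cohesive} if there is a continuous, compactly supported probability density $p$ on $G$, positive on $X^{-1}X$, such that
\begin{equation}\label{cohesive}
\int_X \frac{dy}{p(y^{-1}x)} \leq R\,\mu(X)^2 \quad \text{for all } x \in X .
\end{equation}
\end{definition}

For instance, a finite subset of a discrete group with $|X^{-1}X| \leq R|X|$ is $R$-cohesive, with $p$ uniform on $X^{-1}X$. However, a cohesive set is allowed a small proportion of very rare quotients, and we shall never need to bound the size of $X^{-1}X$.

\begin{proposition}\label{main-prop}
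Let $X$ be $R$-cohesive. Then there are a Borel set $Y \subseteq X$ and a $2^{10}R^{13}$-approximate group $H$ such that
\[ \mu(Y) \geq \mu(X)/2R, \qquad Y^{-1}Y \subseteq H, \qquad \mu(H) \leq 16R^6\mu(X). \]
\end{proposition}

\begin{proof}
Normalise $\mu(X)=1$. We first show that $X$ overlaps many of its left translates. The function $q(g) := \mu(X \cap Xg)$ is the density of $y^{-1}x$, for $x,y$ independent and uniform in $X$. Thus $\int q = 1$, and $\int_{q>0} q/p \leq R$ by \eqref{cohesive}. Where $q>0$, the inequality of arithmetic and geometric means gives
\[ 3q \leq \frac{q}{Rp} + p + Rq^2 . \]
Integrating, we get $\int q^2 \geq 1/R$. On the other hand,
\[ \int q^2 = \int_X\int_X q(y^{-1}x)\,dx\,dy = \int_X\int_X \mu(X \cap xu^{-1}X)\,dx\,du , \]
since both double integrals equal the measure of $\{(x,y,u) \in X^3 : ux^{-1}y \in X\}$. So for some $u \in X$ the last inner integral is at least $1/R$. Neither hypothesis nor conclusion is affected by replacing $X$ with $u^{-1}X$, so we may assume that
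\begin{equation}\label{overlap}
\int_X \mu(X \cap xX)\,dx \geq 1/R .
\end{equation}
Now define
\[ S := \{ s \in G : \mu(X \cap sX) > 1/2R \}, \qquad Y := X \cap S, \qquad H := S^2 . \]
The set $S$ is open, symmetric and contained in $XX^{-1}$, and $Y^{-1}Y$ and $YY^{-1}$ both lie in $H$. The left side of \eqref{overlap} is at most $\mu(Y) + 1/2R$, so $\mu(Y) \geq 1/2R$.

Next we bound the powers of $S$. Let $s \in S$ and $x \in X$, and put $D := X \cap s^{-1}X$. By Cauchy--Schwarz and \eqref{cohesive},
\[ \frac{1}{4R^2} \leq \mu(D)^2 \leq \int_D \frac{dy}{p(y^{-1}x)} \int_D p(y^{-1}x)\,dy \leq R\int_{s^{-1}X} p(y^{-1}x)\,dy = R\,(1_X*p)(sx). \]
In other words, $1_{SX} \leq 4R^3\,1_X*p$. If $T$ is $\{1\}$ or a multiplicative set, then translating on the left by $t \in T$ gives
\[ 1_{tSX} \leq 4R^3\,1_{tX}*p \leq 4R^3\,1_{TX}*p . \]
Take the supremum over $t$ and integrate. As $\int p = 1$, we obtain
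\begin{equation}\label{growth}
\mu(TSX) \leq 4R^3\mu(TX),
\end{equation}
and hence $\mu(S^nX) \leq (4R^3)^n$ for all $n \geq 1$.

In particular $\mu(H) \leq \mu(S^2X) \leq 16R^6$, and $\mu(H^2Y) \leq 2^8R^{12} \leq 2^9R^{13}\mu(Y)$. Lemma \ref{cover} gives $F \subseteq H^2$ with $|F| \leq 2^9R^{13}$ and $H^2 \subseteq FYY^{-1} \subseteq FH$. Replacing $F$ by $F \cup F^{-1}$ completes the proof.
\end{proof}

\begin{remark}
Dependent random choice is customarily used to make all but a prescribed proportion of pairs ``popular''. That gives no information about subsets of $X$ whose density is below the prescribed proportion. The harmonic mean in \eqref{cohesive} handles subsets $D$ of every density at once, which is why it can be applied directly to the rather sparse sets $X \cap s^{-1}X$.
\end{remark}

\section{The Balog--Szemer\'edi--Gowers theorem}

It remains to find a cohesive set. We find one lying simultaneously in $A$ and in a translate of $B^{-1}$, so that $B$ needs no separate treatment.

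\begin{lemma}\label{select}
Let $K \geq 1$, and let $A,B$ be multiplicative sets with $\Energy(A,B) \geq m^3/K$. Then for some $z \in AB$ there is a $32K^2$-cohesive set $X \subseteq A \cap zB^{-1}$ with $\mu(X) \geq m/4K$.
\end{lemma}

\begin{proof}
Normalise $m=1$. Let $N_z := A \cap zB^{-1}$, and let $p$ be the probability density $p(g) := \mu(B \cap gB)/\mu(B)^2$. Given $x,y \in A$, the set of $z$ for which $x,y \in N_z$ is the open set $xB \cap yB$, whose measure is $\mu(B)^2p(y^{-1}x)$. Hence $p$ is positive on each $N_z^{-1}N_z$, and the quantity
\[ J(z) := \int_{N_z}\int_{N_z} \frac{dx\,dy}{p(y^{-1}x)} \]
satisfies $\int J(z)\,dz \leq \mu(A)^2\mu(B)^2 = 1$, by integrating first in $z$. From \eqref{basic} and the hypothesis we also have $\int \mu(N_z)\,dz = 1$ and $\int \mu(N_z)^2\,dz \geq 1/K$. All three integrands vanish outside $AB$, so there is $z \in AB$ with
\[ \mu(N_z) + J(z) \leq 2K\mu(N_z)^2 . \]
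The set $N := N_z$ is open and non-empty, so $\mu(N)>0$. Therefore $\mu(N) \geq 1/2K$ and $J(z) \leq 2K\mu(N)^2$. By Markov's inequality, the set
\[ X := \Big\{ x \in N : \int_N \frac{dy}{p(y^{-1}x)} \leq 4K\mu(N) \Big\} \]
has $\mu(X) \geq \mu(N)/2 \geq 1/4K$. Since $4K\mu(N) \leq 8K\mu(X) \leq 32K^2\mu(X)^2$, it is $32K^2$-cohesive.
\end{proof}

\begin{theorem}[Main theorem]\label{main}
Let $K \geq 1$, and let $A,B$ be multiplicative sets with $\Energy(A,B) \geq m^3/K$. Then there are $z \in AB$, a Borel set $Y \subseteq A \cap zB^{-1}$, and a $2^{75}K^{26}$-approximate group $H$ such that
\[ \mu(Y) \geq 2^{-8}K^{-3}m, \qquad Y^{-1}Y \subseteq H, \qquad \mu(H) \leq 2^{34}K^{12}m . \]
Moreover, there are $x \in A$ and $y \in B$ with
\[ \mu(A \cap xH),\ \mu(B \cap Hy) \ \geq\ 2^{-8}K^{-4}\max(\mu(A),\mu(B)). \]
\end{theorem}

\begin{proof}
For the first assertion, apply Proposition \ref{main-prop} with $R=32K^2$ to the set $X$ of Lemma \ref{select}, noting that $\mu(X) \leq \min(\mu(A),\mu(B)) \leq m$. For the second, take any $x \in Y$ and put $y := x^{-1}z$. Then $Y \subseteq A \cap xH$ and $Y^{-1}z \subseteq B \cap Hy$. Finally, \eqref{basic} gives $\Energy(A,B) \leq m^2\min(\mu(A),\mu(B))$, and so $\max(\mu(A),\mu(B)) \leq Km$.
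\end{proof}

\begin{remark}
We have not optimised the exponents. For comparison, Kowalski \cite[Theorem 2.1]{kowalski} followed the constants through the original proof for finite groups, and obtained $720$, $126$ and $937$ where we have $26$, $12$ and $4$.
\end{remark}

We can now recover \cite[Theorem 5.4]{tao} in full.

\begin{theorem}\label{energy}
Let $K \geq 1$. For multiplicative sets $A,B$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Energy(A,B) \gtrapprox m^3$.
\item[(ii)] Some open set $E \subseteq A \times B$ has $\mu\otimes\mu(E) \gtrapprox m^2$ and $\mu(\{ab : (a,b) \in E\}) \lessapprox m$.
\item[(iii)] Some multiplicative sets $A' \subseteq A$ and $B' \subseteq B$ have $\mu(A') \approx \mu(A)$, $\mu(B') \approx \mu(B)$ and $\mu(A'B') \approx m$.
\item[(iv)] There are a polynomial approximate group $H$ with $\mu(H) \approx m$, and $x,y \in G$, such that $\mu(A \cap xH) \approx \mu(A)$ and $\mu(B \cap Hy) \approx \mu(B)$.
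\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (i) implies (iv); the lower bound on $\mu(H)$ holds because $\mu(H) \geq \mu(Y)$. Given (iv), put $A' := A \cap xH$ and $B' := B \cap Hy$. Then
\[ \mu(A')^{1/2}\mu(B')^{1/2} \leq \mu(A'B') \leq \mu(H^2) \lessapprox m, \]
which gives (iii). Given (iii), the set $E := A' \times B'$ satisfies (ii). Given (ii), let $Q$ be the open set $\{ab : (a,b) \in E\}$. Then $\int_Q 1_A*1_B \geq \mu\otimes\mu(E)$, so Cauchy--Schwarz yields
\begin{equation}\label{cs}
\Energy(A,B) \geq (\mu\otimes\mu(E))^2/\mu(Q),
\end{equation}
and (i) follows.
\end{proof}

\section{Doubling and tripling sets}

In \cite{tao} the classification of small product sets is a step towards Theorem \ref{energy}. Here it is a consequence of Theorem \ref{main}. The next result is \cite[Theorem 4.6]{tao}, and the case $A=B$ describes sets of small doubling.

\begin{theorem}\label{doubling}
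Let $K \geq 1$. For multiplicative sets $A,B$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu(AB) \lessapprox m$.
\item[(ii)] There are a polynomial approximate group $H$ with $\mu(H) \lessapprox m$, and a finite set $F$ with $|F| \lessapprox 1$, such that $A \subseteq FH$ and $B \subseteq HF$.
\end{itemize}
\end{theorem}

\begin{proof}
If (ii) holds then $\mu(AB) \leq |F|^2\mu(H^2) \lessapprox m$. Conversely, assume (i). By \eqref{cs} with $E = A \times B$ we have $\Energy(A,B) \gtrapprox m^3$, so Theorem \ref{main} provides $z$, $Y$ and $H$. Since $Y^{-1}z \subseteq B$ and $Y \subseteq A$,
\[ \mu(AY^{-1}),\ \mu(B^{-1}Y^{-1}) \ \leq\ \mu(AB) \ \lessapprox\ \mu(Y). \]
Apply Lemma \ref{cover} twice, with $Y^{-1}$ in place of $Y$. As $Y^{-1}Y \subseteq H$, we get $A \subseteq F_1H$ and $B^{-1} \subseteq F_2H$ with $|F_1|,|F_2| \lessapprox 1$. Take $F := F_1 \cup F_2^{-1}$.
\end{proof}

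\begin{remark}
If $\mu(AB) \leq Km$, this gives a $2^{75}K^{26}$-approximate group and $|F| \leq 2^9K^4$. For $A=B$, the exponent $26$ can be lowered to $18$ for finite sets, and to $24$ for symmetric sets containing the identity; see \cite[\S 2]{tt}.
\end{remark}

The remaining classification in \cite[\S 3]{tao} is more elementary. The proof below is the usual one, going back to Ruzsa (see \cite{helfgott}, \cite{tao}, \cite{tointon}), and we claim no novelty for it.

\begin{theorem}\label{tripling}
Let $K \geq 1$. For a multiplicative set $A$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu(A^3) \lessapprox \mu(A)$.
\item[(ii)] $\mu(A^{\epsilon_1}\cdots A^{\epsilon_n}) \approx \mu(A)$ for all $n \geq 1$ and all signs $\epsilon_i = \pm 1$, with constants that may depend on $n$.
\item[(iii)] $A$ lies in a polynomial approximate group $H$ with $\mu(H) \approx \mu(A)$.
\end{itemize}
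\end{theorem}

\begin{proof}
Normalise $\mu(A)=1$. For multiplicative sets $U,V,W$ we have $1_{UW^{-1}}*1_{WV} \geq \mu(W)$ on $UV$, which integrates to the triangle inequality
\[ \mu(UV)\mu(W) \leq \mu(UW^{-1})\mu(WV). \]
Assume (i). Taking $W = A^{-1}, A, A^{-1}$ in turn, we find
\begin{gather*}
\mu(A^2A^{-1}) \leq \mu(A^3)\mu(A^{-2}), \qquad \mu(A^{-1}A^2) \leq \mu(A^{-2})\mu(A^3), \\
\mu(AA^{-1}A) \leq \mu(A^2)\mu(A^{-2}A).
\end{gather*}
Together with inversion, these prove (ii) for $n \leq 3$. For larger $n$, induct by taking $W=A$ and letting $V$ consist of the last two factors.

Assume (ii), and let $H := (A \cup \{1\} \cup A^{-1})^2$. This is a symmetric multiplicative set, since $1 \in AA^{-1}$. We have $\mu(H^2A) \lessapprox 1$, so Lemma \ref{cover} gives $H^2 \subseteq FAA^{-1} \subseteq FH$ with $F \subseteq H^2$ and $|F| \lessapprox 1$. Symmetrising $F$ proves (iii). Finally, (iii) implies (i) because $A^3 \subseteq H^3 \subseteq F^2H$.
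\end{proof}

\section{An inverse theorem}

Let $Z,W$ be abelian groups, and let $\{\cdot,\cdot\} : Z \times Z \to W$ be bi-additive and antisymmetric. The associated \emph{Heisenberg group} is the discrete set $Z \times W$ with multiplication
\[ (z,w)(z',w') := (z+z',\ w+w'+\{z,z'\}). \]
The same set is also an abelian group under coordinatewise addition. We write $nU$ for an $n$-fold sum set and $U^n$ for an $n$-fold product set. We identify $W$ with $\{0\} \times W$, on which the two operations agree, and write $\pi$ for the projection to $Z$.

The following is \cite[Theorem 7.12]{tao}; for extensions to higher step see \cite{fkp}, \cite{bg}. We keep the commutator identity and the counting of fibres from the original proof, but dispense with its splitting lemma and approximate homomorphisms.

\begin{theorem}\label{heisenberg}
Suppose that $W$ has no $2$-torsion, and let $A$ be a finite non-empty subset of the Heisenberg group with $|A^3| \leq K|A|$. Then there is a polynomial approximate group $\tilde A$ in the additive group $Z \times W$ such that
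\[ A \subseteq \tilde A, \qquad \{\pi(\tilde A),\pi(\tilde A)\} \subseteq \tilde A, \qquad |\tilde A| \lessapprox |A| . \]
\end{theorem}

\begin{proof}
The absence of $2$-torsion forces $\{z,z\}=0$, so that $g^{-1}=-g$ for every $g$. Define
\[ P := A \cup \{1\} \cup A^{-1}, \qquad V := \{\pi(P),\pi(P)\}, \qquad U := P+2V, \qquad \tilde A := 2U . \]
These sets are symmetric and contain $0$. Also $A \subseteq \tilde A$ and $\{\pi(\tilde A),\pi(\tilde A)\} \subseteq 4V \subseteq \tilde A$. It is enough to show that $|5U| \lessapprox |A|$. Indeed this bounds $|\tilde A|$, and Lemma \ref{cover} then gives $2\tilde A \subseteq F+U-U = F+\tilde A$ with $F \subseteq 2\tilde A$ and $|F| \lessapprox 1$, where we may symmetrise $F$ as before.

The sum and the product of five elements of $P$ differ by an element of $10V$, so
\[ 5U \subseteq T := P^5+20V . \]
If two points of $T$ have the same image under $\pi$, their difference $w$ lies in $(P^{10} \cap W)+40V$. The commutator of $(z_1,w_1)$ and $(z_2,w_2)$ is $\{z_1,z_2\}+\{z_1,z_2\}$, so $v+v \in P^4 \cap W$ for each $v \in V$. Hence $w+w \in P^{180} \cap W$. Since $w \mapsto w+w$ is injective on $W$, each fibre of $\pi$ contains at most $|P^{180} \cap W|$ points of $T$. Therefore
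\[ |T| \leq |\pi(P^5)|\,|P^{180} \cap W| \leq |P^{185}| \lessapprox |A| . \]
The second inequality holds because $P^{185}$ contains a translate of $P^{180} \cap W$ above each point of $\pi(P^5)$, and the third follows from Theorem \ref{tripling}.
\end{proof}

\end{document}
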